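\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\s}{{\mathbb S}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}

\begin{document}

\title{Checking real analyticity on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An arbitrary function on a real analytic manifold of dimension at least 2 is analytic as soon as it is analytic on every analytic curve homeomorphic to $\s^1$. This replaces the 2-spheres in a theorem of Bochnak, Koll\'ar and Kucharz by circles, and removes the subanalyticity assumption from a theorem of Kucharz and Kurdyka. We also determine all families of analytic subsets of $\R^n$ whose congruent copies detect analyticity, and show that curves detect analyticity on singular analytic sets.
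\end{abstract}

\maketitle

Complex analyticity can be tested one variable at a time, with no regularity assumed in advance \cite{har}. Over the reals, the standard tests for arbitrary functions use surfaces. Bochnak and Siciak use affine 2-planes \cite{bs}, while Bochnak, Koll\'ar and Kucharz use submanifolds homeomorphic to $\s^2$ \cite[Thm.1]{bkk}. Nonsingular curves are not enough. Even an {\it arc-analytic} function, one whose composite with every analytic arc is analytic, can be discontinuous \cite{bmp}.

A singular curve, however, sees more than its parametrization does. Kucharz and Kurdyka \cite{kk} proved that a function {\it with subanalytic graph} is analytic if it is analytic on every locally irreducible analytic curve. Koll\'ar \cite{kol} gave a variant with monomial curves, and Rainer \cite{rai} one for domains with boundary. Subanalyticity allows one to make the function analytic by blow-ups \cite{bm90}. Whether the theorem holds without it is recorded as an open question in \cite[after Thm.C]{rai}.

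We show that it does, and that very special curves suffice. They are modelled on the curves used by Bilski, Bochnak and Kucharz \cite{bbk} to test regularity in real algebraic geometry.

\begin{thm}\label{circle.thm}
Let $M$ be a real analytic manifold of dimension $n\geq 2$, let $f:M\to\R$ be any function, and fix an integer $k\geq 1$. Suppose that $f$ is real analytic on every real analytic curve $C\subset M$ such that
\begin{enumerate}
\item $C$ is a $C^k$-submanifold homeomorphic to $\s^1$, and
\item $C$ has exactly one singular point, where it is isomorphic to a plane curve $(x^q=y^p)$ with $p,q$ coprime.
\end{enumerate}
Then $f$ is real analytic. For $n\geq 3$ it is enough to use those $C$ that lie on a real analytic submanifold homeomorphic to $\s^2$.
\end{thm}

By the last sentence, this contains \cite[Thm.1]{bkk}. We deduce it from a complete description of the test families that are invariant under rigid motions.

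\begin{thm}\label{family.thm}
Let $\cZ$ be a family of real analytic subsets of $\R^n$, where $n\geq 2$. The following are equivalent.
\begin{enumerate}
\item A function on an open subset of $\R^n$ is real analytic whenever it is real analytic on every congruent copy of every $Z\in\cZ$.
\item Either some $Z\in\cZ$ has dimension $\geq 2$, or the curves in $\cZ$ have points of arbitrarily high multiplicity.
\end{enumerate}
\end{thm}

Thus the congruent copies of any one piece of surface can replace the planes of \cite{bs} and the spheres of \cite{bkk}. For curves, the type of the singularities is irrelevant and only their multiplicity matters. Singular ambient spaces are treated in Theorem~\ref{sing.thm}.

\medskip

{\it Terminology.}
Functions are real valued, with no regularity assumed, and analytic means real analytic. An analytic subset of $\R^n$ need only be closed in some open set. A function $f$ is {\it analytic on $Z$} if, near each point of $Z$ in its domain, $f|_Z$ is the restriction of an analytic function on the ambient space. A {\it congruent copy} of $Z$ is a set $p+RZ$ with $p\in\R^n$ and $R\in\SO(n)$.

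A {\it curve germ} $C$ is a 1-dimensional analytic germ, placed at the origin unless we say otherwise. It is a finite union of branches with primitive analytic parametrizations $\gamma_j(t)$, and $\mult C:=\sum_j\ord\gamma_j$. Set $N_C:=\bigoplus_j\R[[t]]$. Recall that the image of $\R[[x_1,\dots,x_n]]$ in $N_C$ contains $t^LN_C$ for some $L$.

\medskip

The proof has two parts. Baire's theorem shows that $f$ is analytic in polar coordinates near one direction. The singular curves then force the Taylor coefficients in the radial variable to be polynomials. The idea of using cusps for this purpose, after a blow-up, comes from \cite{kk}; see also \cite{kol}.

The first lemma belongs to the classical theory of separately analytic functions, which goes back to Bernstein; see \cite{sic}. We prove the form that we need.

\begin{lem}\label{baire.lem}
Let $I'\subset I$ be nonempty open intervals, $V\subset\R^d$ an open set and $g:I\times V\to\R$ a function. Assume that $g(\cdot,v)$ is analytic on $I$ for every $v\in V$, and that, for every $t\in I'$, the function $g(t,\cdot)$ is analytic on some nonempty open set. Then for every $t_1\in I$ there is a $v_1\in V$ such that $g$ is analytic near $(t_1,v_1)$.
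\end{lem}

Proof. Consider integers $K$ and balls $P\subset\CC^d$, with rational radius and center in ${\mathbb Q}^d$, such that $P\cap\R^d\subset V$. The set of those $t\in I'$ for which $g(t,\cdot)$ extends from $P\cap \R^d$ to a holomorphic function on $P$, bounded by $K$, is closed in $I'$ by Montel's theorem. These countably many sets cover $I'$, so one of them contains an open interval $I_0$. Denote the extensions by $g(t,z)$. By Montel's theorem and the identity theorem, $g$ is continuous on $I_0\times P$.

Fix $t_0\in I_0$. Let $D_k\subset\CC$ be the open $1/k$-neighborhood of the segment joining $t_0$ and $t_1$, with $k$ so large that $D_k\cap\R\subset I$. Consider the set of those $v\in P\cap\R^d$ for which $g(\cdot,v)$ extends to a holomorphic function on $D_k$ bounded by $k$. It is closed in $P\cap \R^d$, by Montel's theorem and the continuity of $g$ on $I_0\times P$. By Baire's theorem, for some $k$ it contains a ball $V_1$. Let $v_1$ be the center of $V_1$.

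Let $\Omega_\rho\subset\CC$ be the interior of the ellipse with foci $\pm1$ and sum of semiaxes $\rho>1$. Let $\psi:\Omega_\rho\to D_k$ be the conformal map with $\psi(0)=t_0$ and $\psi'(0)>0$. It maps $\Omega_\rho\cap\R$ onto $D_k\cap\R$. By the Schwarz lemma, we can fix $\rho$ so large that $\psi([-1,1])\subset I_0$. The Chebyshev coefficients
$$
c_j(z):=\tfrac2\pi\int_0^\pi g\bigl(\psi(\cos s),z\bigr)\cos(js)\,ds
$$
are holomorphic and bounded by $2K$ on $P$. On $V_1$ they satisfy $|c_j|\leq 2k\rho^{-j}$. Apply the two-constants theorem on the complexifications of real lines. It gives, for every $\epsilon>0$, a neighborhood $P_\epsilon\subset \CC^d$ of $v_1$ on which
$$
|c_j|\leq 2\max\{K,k\}\,\rho^{-(1-\epsilon)j}\qtq{for all} j.
$$
So the Chebyshev series of $g(\psi(w),z)$ converges locally uniformly on $\Omega_{\rho^{1-\epsilon}}\times P_\epsilon$. For small $\epsilon$ this ellipse contains $\psi^{-1}(t_1)$. \qed

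\medskip

By induction on the number of variables, we recover the known fact that a separately analytic function is analytic on a dense open set.

\begin{say}[Polar coordinates]\label{polar.say}
Let $S\subset\R^n$ be the unit sphere and $\Sigma\subset S$ an open cap with center $\theta_0$, smaller than a hemisphere. Set $d:=n-1\geq 1$. Stereographic projection from $-\theta_0$ gives coordinates $v=(v_1,\dots,v_d)$ centered at $\theta_0$. Let $\cO(\Sigma)$ be the ring of analytic functions on $\Sigma$, and let $P_k\subset\cO(\Sigma)$ consist of the restrictions of polynomials of degree $\leq k$ on $\R^n$. Set
$$
\cA:=\cO(\Sigma)[[r]]\qtq{and}\cP:=\textstyle\prod_{k\geq 0}P_k\,r^k\subset\cA.
$$
With $x=r\theta$ we have $\cP=\R[[x]]+r\R[[x]]$.

A curve germ $C$ {\it points into $\Sigma$} if each of its tangent lines meets $\Sigma$. We can then write $\gamma_j(t)=r_j(t)\theta_j(t)$, where $r_j,\theta_j$ are analytic and $\theta_j(t)\in\Sigma$. (Here $r_j$ may be negative.) Substitution defines a ring homomorphism $\cA\to N_C$, written $G\mapsto G|_C$. Let $Q_C\subset B_C$ be the images of $\cP\subset \cA$. Both contain $t^LN_C$, so they have finite codimension in $N_C$. Multiplication by $r$ is injective on $N_C$, hence
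$$
\dim Q_C/rQ_C=\dim B_C/rB_C=\dim N_C/rN_C=\mult C.
\eqno{(\ref{polar.say}.1)}
$$
Note that $Q_C/rQ_C$ is a quotient of $\R[[x]]$, and that $E_C:=B_C/rB_C$ is a quotient of $\cO(\Sigma)$.
\end{say}

\begin{lem}\label{alg.lem}
Let $\cC$ be a family of curve germs of unbounded multiplicity, closed under rotations and under passing to a union of some of the branches. Let $G\in\cA$ satisfy $G|_C\in Q_C$ for every $C\in\cC$ that points into $\Sigma$. Then $G\in\cP$.
\end{lem}

Proof. Let $\cW$ be the set of all such $G$. It is a ring containing $\cP$. It is closed in the $r$-adic topology, since $Q_C\supset t^LN_C$.

If $R\in\SO(n)$ is close to the identity, then $RC$ also points into $\Sigma$, and $Q_{RC}=Q_C$ as subrings of $N_C$. Thus $G(r,R\theta)|_C\in Q_C$ for $G\in \cW$. Differentiating with respect to $R$ in the finite dimensional space $N_C/Q_C$, we see that $\cW$ is stable under the Lie algebra $\so(n)$.

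Let $W_k\subset\cO(\Sigma)$ be the space of those $a$ for which $\cW$ contains a series $ar^k+O(r^{k+1})$. It is $\so(n)$-stable, $P_k\subset W_k$, and $W_jW_k\subset W_{j+k}$.

\smallskip

{\it Step 1.} For every $C\in\cC$ that points into $\Sigma$, we have
$$
\textstyle\sum_{j\leq k}\rank(W_j\to E_C)\leq\sum_{j\leq k}\dim P_j.
\eqno{(\ref{alg.lem}.1)}
$$
Indeed, filter $Q_C$ by the subspaces $Q_C\cap r^jB_C$. The $j$th graded piece embeds into $r^jB_C/r^{j+1}B_C\cong E_C$ and contains the image of $W_j$. So the left hand side is at most the dimension of $Q_C/(Q_C\cap r^{k+1}B_C)$. This space is spanned by the images of the $P_jr^j$ with $j\leq k$.

\smallskip

{\it Step 2.} There is a sequence $C_i\in\cC$ such that $\mult C_i\to\infty$ and all the tangent directions $\theta_j(0)$ of $C_i$ tend to $\theta_0$. To get $C_i$, cover $S$ by finitely many sets of diameter $<1/i$ and take a member of $\cC$ of very high multiplicity. For one of the sets, the branches whose tangent lines meet it have total multiplicity $\geq i$. Keep these branches and rotate.

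For a subspace $W\subset\cO(\Sigma)$, let $\ini W\subset\R[v]$ be the span of the lowest degree forms of the Taylor series at $\theta_0$ of the elements of $W$. We claim the following.

\smallskip

(\ref{alg.lem}.2) If $\ini W$ contains all monomials of degree $\leq d(l-1)$, then $W\to E_{C_i}$ has rank $\geq l$ for $i\gg1$.

\smallskip

A function that vanishes to high order at all the points $\theta_j(0)$ maps to $0$ in $E_{C_i}$. So all residue fields of $E_{C_i}$ are $\R$. By (\ref{polar.say}.1), for $i\gg 1$ it has a quotient algebra $E$ of dimension $l$. Let $p_a$ be the characteristic polynomial of $v_a$ acting on $E$. Its roots are real and tend to $0$ as $i\to\infty$.

Given $h\in\cO(\Sigma)$, let $\tilde h$ be its Hermite interpolation polynomial at these roots, of degree $<l$ in each variable. Near each $\theta_j(0)$ we have $h\equiv\tilde h$ modulo $\bigl(p_1(v_1),\dots,p_d(v_d)\bigr)$. Thus $h$ and $\tilde h$ have the same image in $E$. As $i\to\infty$, the polynomial $\tilde h$ tends to the Taylor series of $h$ modulo $(v_1^l,\dots,v_d^l)$. By assumption, finitely many elements of $W$ give a basis of $\R[[v]]/(v_1^l,\dots,v_d^l)$. For $i\gg1$ their interpolation polynomials still form a basis of the polynomials of degree $<l$ in each variable. So $W\to E$ is onto, which proves (\ref{alg.lem}.2).

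Finally, note that $\dim\ini W=\dim W$. If $W$ is $\so(n)$-stable, then $\ini W$ is stable under every $\partial/\partial v_a$, since $\so(n)$ spans the tangent space at $\theta_0$. It is also stable under the stabilizer $\SO(d)$ of $\theta_0$, which acts linearly on $v$.

\smallskip

{\it Step 3. The case $n=2$.} If $\dim W_j\geq l$, then $\ini W_j$ contains $1,v,\dots,v^{l-1}$, since it is graded and stable under differentiation. So (\ref{alg.lem}.1--2) give $\sum_{j\leq k}\dim W_j\leq\sum_{j\leq k}\dim P_j$. Thus $W_k=P_k$ for every $k$, and hence $\cW=\cP$. From now on let $n\geq 3$.

\smallskip

{\it Step 4. Every $W_k$ is finite dimensional.} Suppose that $W_k$ is not, and set $V:=(\ini W_k)\otimes\CC$. Let $J$ be the ideal of all constant coefficient differential operators that annihilate $V$. Since $V$ is graded and stable under differentiation, $J_j$ and $V_j$ are each other's annihilators in every degree $j$. So $J$ has infinite codimension, and its zero set $Y\subset\CC^d$ is a nonzero cone.

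The cone $Y$ is invariant under $\SO(d)$ and under complex conjugation. Hence it spans $\CC^d$, and so contains a basis $\xi_1,\dots,\xi_d$. For $\xi\in Y$, the form $(\xi\cdot v)^j$ is annihilated by $J_j$, so it lies in $V$. As $W_k^d\subset W_{dk}$, all the products $\prod_a(\xi_a\cdot v)^{j_a}$ lie in $(\ini W_{dk})\otimes\CC$. Thus $\ini W_{dk}=\R[v]$, and (\ref{alg.lem}.2) contradicts (\ref{alg.lem}.1).

\smallskip

{\it Step 5.} By Step 4, the coefficients of $r^k$ in the elements of $\cW$ form a finite dimensional $\so(n)$-stable subspace of $\cO(\Sigma)$. Such a space consists of finite sums of spherical harmonics. Indeed, the action integrates to $\mathrm{Spin}(n)$, and evaluation at $\theta_0$ is fixed by the connected subgroup $\mathrm{Spin}(n-1)$. The corresponding matrix coefficients extend our functions to $S$, where they span a finite dimensional, rotation invariant space.

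Let $H_l$ be the space of spherical harmonics of degree $l$, so that $P_k=\bigoplus_{l\leq k}H_l$. For $G\in\cW$, let $G_l\in H_l[[r]]$ be its $H_l$-component. The spherical Laplacian is the Casimir operator of $\so(n)$, and it has distinct eigenvalues on the $H_l$. So, modulo any power of $r$, we obtain $G_l$ from $G$ by applying a polynomial in the Laplacian. Since $\cW$ is closed, $G_l\in\cW$.

Suppose that $G\notin\cP$. Then some $G_l$ has order $k<l$ in $r$. Since $H_l$ is irreducible, every element of $H_l$ is the coefficient of $r^k$ in some element of $\cW\cap r^kH_l[[r]]$. As $\cW$ is closed and contains $r$, successive approximation gives $r^kH_l\subset\cW$. Hence $r^{l-1}P_l\subset\cW$, and so every monomial of degree $l$ in $x$ lies in $r\cW$.

These monomials therefore vanish in $Q_{C_i}/rQ_{C_i}$. Now (\ref{polar.say}.1) gives $\mult C_i\leq\binom{n+l-1}{n}$ for all large $i$, a contradiction. \qed

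\medskip

{\it Remark.} The summand $r\R[[x]]$ of $\cP$ cannot be avoided at this stage. On a branch contained in the cone $(x_1^2+x_2^2=x_3^2)$ we have $r=\pm\sqrt2\,x_3$, so $r$ is analytic on all rotated copies of this branch. We remove this summand below by letting $r$ take both signs.

\medskip

We can now prove a criterion for analyticity at a single point.

\begin{prop}\label{point.prop}
Let $U\subset\R^n$ be an open neighborhood of the origin, $n\geq2$, and $f:U\to\R$ a function. Assume that
\begin{enumerate}
\item $f$ is analytic on all congruent copies of some nonsingular analytic curve, and
\item there are curve germs $C_i$ with $\mult C_i\to\infty$ such that $f$ is analytic on the germ $RC_i$ for every $i$ and every $R\in\SO(n)$.
\end{enumerate}
Then $f$ is analytic near the origin.
\end{prop}

Proof. By (1) there is an analytic arc $c$, with $c(0)=0$ and $|c'(0)|=1$, such that each of the functions $t\mapsto f\bigl(p+Rc(t)\bigr)$ is analytic where it is defined. This has two consequences.

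\smallskip

(\ref{point.prop}.3) $f$ is analytic on a dense open subset of $U$.

\smallskip

Indeed, choose rotations $R_i$ such that the $R_ic'(0)$ form a basis. Then $(t_1,\dots,t_n)\mapsto p+\sum R_ic(t_i)$ is a local coordinate system at $p$ in which $f$ is separately analytic.

\smallskip

(\ref{point.prop}.4) Let $\Omega\subset U$ be open and connected, and let $F$ be analytic on $\Omega$. If $f=F$ on a nonempty open subset of $\Omega$, then $f=F$ on $\Omega$.

\smallskip

Indeed, $|c(t)|$ is strictly increasing for small $t\geq0$. So there is a $\delta_0>0$ such that, in any ball of radius $\leq\delta_0$, every point can be reached from the center $p$ along an arc $p+Rc(t)$ that stays in the ball. If the ball lies in $\Omega$ and $f=F$ near $p$, then $f=F$ on the whole ball. Hence the interior of $(f=F)$ is closed in $\Omega$.

\smallskip

Set $G(r,\theta):=f(r\theta)$. Write $c(t)=\rho(t)\sigma(t)$, with $\rho,\sigma$ analytic, $\sigma(t)\in S$ and $\rho'(0)=1$. For $\theta$ in a small cap, choose $R_\theta\in\SO(n)$, depending analytically on $\theta$, such that $R_\theta c'(0)=\theta$. The map $\Psi(t,\theta):=\bigl(\rho(t),R_\theta\sigma(t)\bigr)$ fixes the points $(0,\theta)$. After shrinking the cap, it is an analytic diffeomorphism onto its image for small $|t|$.

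The function $G\circ\Psi=f\bigl(R_\theta c(t)\bigr)$ is analytic in $t$. The map $(t,\theta)\mapsto R_\theta c(t)$ is a local diffeomorphism for small $t\neq0$, so $G\circ\Psi$ is analytic on a nonempty open set by (\ref{point.prop}.3). By Lemma~\ref{baire.lem}, it is analytic near some point $(0,\theta_0)$, and then so is $G$.

Thus $G=\sum a_k(\theta)r^k$ for small $|r|$ and for $\theta$ in a cap $\Sigma$ centered at $\theta_0$. Moreover, $|a_k|\leq K^{k+1}$ on a fixed complex polydisc around $v=0$. By (2), Lemma~\ref{alg.lem} applies to the family of all rotated unions of branches of the $C_i$. It shows that $a_k\in P_k$.

Therefore $(1+\sum v_a^2)^ka_k$ is a polynomial in $v$ of degree $\leq2k$. By Cauchy's estimates its coefficients are at most $K_1^{k+1}$. Since $|v^\alpha|\leq(1+\sum v_a^2)^k$ for real $v$ and $|\alpha|\leq 2k$, we get $|a_k|\leq K_2^{k+1}$ on all of $S$.

Write $a_k=(h_k+h'_{k-1})|_S$, where $h_k$ and $h'_{k-1}$ are homogeneous polynomials of degrees $k$ and $k-1$. They have opposite parity, so they are also bounded by $K_2^{k+1}$ on $S$. By polarization, they are bounded by $K_3^{k+1}$ on the complex unit ball. Hence $T:=\sum h_k$ and $T':=\sum h'_k$ are analytic on a ball $B\subset U$ centered at the origin, and
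$$
f(r\theta)=T(r\theta)+r\,T'(r\theta)\qtq{for $\theta\in\Sigma$ and small $|r|$.}
$$
Apply (\ref{point.prop}.4) to the connected set $B\setminus\{0\}$. Using $r>0$ we get $f=T+|x|T'$ on $B\setminus\{0\}$, and using $r<0$ we get $f=T-|x|T'$ there. So $f=T$ on $B\setminus\{0\}$. Finally, $f(0)=a_0=T(0)$. \qed

\begin{say}[Proof of Theorem~\ref{family.thm}]\label{family.pf}
Assume (2). A set of dimension $\geq2$ contains a nonsingular surface, hence it contains the cusps $(t^m,t^{m+1})$ in local coordinates on that surface. So in both cases the members of $\cZ$ contain a nonsingular curve, and curve germs of unbounded multiplicity. Proposition~\ref{point.prop} now applies at every point, and (1) follows.

If (2) fails, then all members of $\cZ$ have dimension $\leq 1$, and their multiplicities are bounded by some $m\geq 1$. Set
$$
f(x):=\frac{x_1^{3m}}{x_1^2+\cdots+x_n^2}\qtq{and}f(0):=0.
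$$
(A similar function is used for monomial curves in \cite{kol}.) It is homogeneous but not a polynomial, so it is not analytic at the origin. We check that it is analytic on every curve germ $C$ with $\mult C\leq m$.

Let $\ell$ be a linear form that is nonzero on each tangent line of $C$. Then $\bigoplus_j\R\{t\}$ is a free $\R\{\ell\}$-module of rank $\mult C$. It contains $w:=x_1/\ell$ and the unit $u:=|x|^2/\ell^2$. By the Cayley--Hamilton theorem, $w^{3m}$ is a polynomial of degree $<m$ in $w$, and $u^{-1}$ is a polynomial of degree $<m$ in $u$, both with coefficients in $\R\{\ell\}$. So $\ell^{m-1}w^{3m}$ and $\ell^{2m-2}u^{-1}$ are restrictions of analytic functions. Hence so is $f|_C=\ell^{3m-2}w^{3m}u^{-1}$. \qed
\end{say}

\begin{say}[Proof of Theorem~\ref{circle.thm}]\label{circle.pf}
For odd $p\geq3$ set $q:=2kp+2$ and
$$
Z_p:=\bigl(x^q=y^p(1-y)\bigr)\subset\R^2.
$$
This curve is homeomorphic to $\s^1$ and is nonsingular away from the origin. Near the origin, in the coordinates $x$ and $y':=y(1-y)^{1/p}$, it is the graph $y'=|x|^{q/p}$. So it is a $C^k$-submanifold, and it has multiplicity $p$ there. For $n\geq3$, move $Z_p$ to a round 2-sphere in $\R^n$ by stereographic projection. Rescale so that $Z_p$, and the sphere if $n\geq 3$, have diameter $<1$.

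Identify a neighborhood of any given point of $M$ with the ball of radius 2 centered at the origin. A congruent copy of $Z_p$ that meets the unit ball lies in this neighborhood, together with its sphere. So it is one of our test curves. By Theorem~\ref{family.thm}, $f$ is analytic on the unit ball. \qed
\end{say}

{\it Remark.} Theorem~\ref{circle.thm} also follows from its 2-dimensional case and \cite[Thm.1]{bkk}; this route avoids Steps 4--5 of Lemma~\ref{alg.lem}. Using \cite[Thm.2]{bkk} instead, we see that in a ball of dimension $\geq 3$ one only needs the test curves that lie on round 2-spheres through the center.

\medskip

Next we allow the ambient space to be singular. Say that $f:X\to\R$ {\it extends along} the analytic arcs $\gamma_1,\dots,\gamma_s:(\R,0)\to(X,p)$ if there is one analytic germ $F$ at $p$ such that $F\circ\gamma_j=f\circ\gamma_j$ for every $j$. We denote the interior of $X$ by $X^\circ$.

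\begin{thm}\label{sing.thm}
Let $X$ be a closed subset of an open set in $\R^n$ and $f:X\to\R$ a function. Each of the following implies that $f$ is analytic on $X$.
\begin{enumerate}
\item $X$ is semianalytic, and $f$ extends along every finite set of arcs with a common base point.
\item $f$ extends along every single arc. Moreover, every point of $X$ lies in a closed subanalytic set $Y\subset X$ that is the closure of its interior, and has arbitrarily small open neighborhoods $V$ with $V\cap X^\circ$ connected.
\end{enumerate}
In particular, a function on an analytic set is analytic iff it is analytic on every curve germ contained in the set.
\end{thm}

Reducible curves are needed in the last assertion, as three concurrent lines in a plane show. Part (2) contains \cite[Thm.1.7]{rai}, with the subanalyticity assumption on $f$ removed.

As in \cite{rai}, convergence comes from Gabrielov's theorem, which we use in the following form; see \cite[Thm.5.5]{gab} and \cite[Sec.1]{bcr}. Let $A:=\R\{x\}$, and let $\phi:A\to\R\{u\}$ be the pull-back by an analytic map germ whose generic rank equals $\dim A/\ker\phi$. Then
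$$
\hat\phi(\hat A)\cap\R\{u\}=\phi(A)\qtq{and}\ker\hat\phi=(\ker\phi)\hat A.
\eqno{(\ref{sing.thm}.3)}
$$
(The second equality holds since the two ideals are nested primes of the same dimension.)

\medskip

Proof. Fix $p\in X$. In case (1), let $Y$ be the intersection of $X$ with a small closed ball around $p$. In case (2), take $Y\ni p$ as in the statement. Write $Y$ as a finite union of closed, pure dimensional sets, semianalytic in case (1). By \cite[Thm.0.1]{bm88}, each of them is the image of a proper analytic map from a manifold of the same dimension. We may discard the components on which the generic rank is smaller than this dimension.

We get a proper surjection $\pi:\tilde Y\to Y$ to which (\ref{sing.thm}.3) applies at every point. In case (1) this is because a semianalytic germ lies in an analytic germ of the same dimension. In case (2) the generic rank is $n$.

The function $g:=f\circ\pi$ extends along every arc in $\tilde Y$. So it is analytic: by Theorem~\ref{circle.thm} on the components of dimension $\geq 2$, and trivially on the others. In particular, $f|_Y$ is continuous.

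In case (1), pick one point $a_j$ on each of the finitely many connected components of $\pi^{-1}(p)$. In case (2), pick a single point $a_1\in\pi^{-1}(p)$. Given $k\geq 2$, consider the arc $(t^{D+k},t^{D+k^2},\dots)$ in local coordinates at $a_j$, where $D\gg1$. Along it, the monomials of degree $<k$ have distinct orders, smaller than the orders of all other monomials. So a power series that vanishes on this arc has order $\geq k$.

Applying our hypothesis to the images of these arcs, we get $F_k\in A$ such that $g-F_k\circ\pi$ vanishes to order $k$ at every $a_j$. The $(k-1)$-jets of all such $F_k$ form an inverse system of nonempty, finite dimensional affine spaces. So there is a formal power series $T$ with $T\circ\pi=g$ at every $a_j$.

Let $I_j\subset A$ be the kernel of the pull-back at $a_j$. By (\ref{sing.thm}.3), $T$ is congruent to a convergent series modulo each $I_j\hat A$. The cokernel of $A\to\bigoplus A/I_j$ is a finite $A$-module, so it injects into its completion. Hence there is one $F\in A$ such that $F\circ\pi=g$ near every $a_j$.

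In case (1), the identity theorem gives $F\circ\pi=g$ near all of $\pi^{-1}(p)$. Since $\pi$ is proper, $f=F$ near $p$.

In case (2), take $V\ni p$ as in the statement, so small that $F$ is analytic on $V$. Then $f=F$ on a nonempty open subset of $V\cap X^\circ$. Since $f$ is analytic on $X^\circ$, we get $f=F$ on $V\cap X^\circ$. Every point of $V\cap X$ lies in some $Y$ that is the closure of its interior, and $f|_Y$ is continuous. So $f=F$ on $V\cap X$. \qed

\begin{exmp}\label{osgood.exmp}
Theorem~\ref{sing.thm}(1) fails for closed subanalytic sets. We use the examples of Osgood and Gabrielov; see \cite[Sec.1]{bcr}. Let $X$ be the image of $[-\frac12,\frac12]^2$ under $\pi(u,v):=(u,uv,uve^v)$, and set
$$
T:=\textstyle\sum_k(k+1)!\,\bigl(x_1^kx_3-\sum_{i\leq k}x_1^{k-i}x_2^{i+1}/i!\bigr).
$$
Then $T$ diverges, but $T\circ\pi$ converges for $|u|,|v|<1$. It defines a function $f$ on $X$ that is analytic away from the origin. Since $e^v$ is transcendental, pull-back by $\pi$ is injective on formal power series. So $f$ is not analytic at the origin.

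On the other hand, let $\gamma_j$ be finitely many nonconstant arcs in $X$ through the origin. They lift to arcs in the $(u,v)$-plane, so the $f\circ\gamma_j=T\circ\gamma_j$ converge. The map $\R\{x\}\to\bigoplus_j\R\{t\}$ is finite, so its cokernel injects into its completion. Hence $f$ extends along the $\gamma_j$.
\end{exmp}

\begin{exmp}\label{monomial.exmp}
By \cite[Thm.1]{kol}, an arc-analytic function with subanalytic graph is analytic at the origin if it is analytic there on all monomial curves. Here subanalyticity is essential. We construct an arc-analytic function on $\R^2$ that is analytic on every curve $(at^p,bt^q)$, but is not analytic at the origin. So the rotations in Proposition~\ref{point.prop}(2) cannot be omitted.

List the pairs of coprime positive integers as $w_j=(p_j,q_j)$. We construct polynomials $\Phi_j$ with positive coefficients and even exponents, which are positive away from the origin. Let $\nu_j(w)$ be the least $w$-weight of a monomial of $\Phi_j$; this is a concave function on the positive quadrant. We require $\nu_j$ to be linear on none of the sectors into which $w_1,\dots,w_{j-1}$ divide the quadrant.

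Start with $\Phi_1:=x^2+y^2$. Given $\Phi_j$, concavity gives a $\mu\in{\mathbb Q}^2$ such that $\mu\cdot w_j<\nu_j(w_j)$, while $\mu\cdot w>\nu_j(w)$ on the two edges of the sector containing $w_j$. The latter inequality then holds outside this sector too, so $\mu$ has positive entries. Choose an integer $N$ such that $N\mu$ has even entries and $N\bigl(\nu_j(w_j)-\mu\cdot w_j\bigr)\geq p_jq_j$. Set
$$
u_j:=\delta_j\,x^{N\mu_1}y^{N\mu_2}/\Phi_j^N\qtq{and}\Phi_{j+1}:=\Phi_j^N(1+u_j),
$$
where $\delta_j>0$. Then $\nu_{j+1}(w)=N\min\{\nu_j(w),\mu\cdot w\}$ has the required property. For $j>i$, the polynomial $\Phi_j$ has a single monomial of least $w_i$-weight, and $u_j$ has positive $w_i$-order.

It remains to choose the $\delta_j$. At step $l$, fix a compact complex neighborhood of the real annulus $(1/l\leq x^2+y^2\leq l)$ on which $\Phi_l\neq0$. For each $i<l$, fix also the set
$$
\bigl\{(at^{p_i},bt^{q_i}):\ a,b,t\in\CC,\ 1/l\leq|a|,|b|\leq l,\ 0<|t|\leq\rho_l\bigr\},
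$$
with $\rho_l$ so small that $\Phi_l/t^{\nu_l(w_i)}$ is bounded away from $0$ on it. Choose $\delta_j$ so small that $|u_j|\leq2^{-j}$ on all the sets fixed at steps $l\leq j$. Then $\Phi_{j+1}$ inherits the nonvanishing properties of $\Phi_j$ on these sets, and the induction continues.

The sum $u:=\sum u_j$ is analytic and nonnegative away from the origin, and vanishes on the axes. Every other arc through the origin lies in one of the above sets for small complex $t\neq 0$, so $u$ is meromorphic along it. Hence $f:=x/(1+u)$, with $f(0):=0$, is arc-analytic.

Along $(at^{p_i},bt^{q_i})$ with $ab\neq0$, the inequality $u\geq u_i$ shows that $f$ vanishes to order $>p_iq_i$. So its expansion lies in $\R\{t^{p_i},t^{q_i}\}$, and $f$ is analytic on this curve. Finally, $f(x,0)=x$. If $f$ were analytic at the origin, it would have order 2 along $(t^2,t^3)$, whereas its order there is greater than 6.
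\end{exmp}

\end{document}
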